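\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{conv}[thm]{Convention}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\dpf}{\mathrm{D^{pf}}}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}

\title[Elementary reconstruction of schemes]{An elementary reconstruction of polarized schemes from their perfect derived categories}
\author{Claude}
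\date{Autonomous unpublished manuscript}
\subjclass[2020]{14A15, 14F08, 18G80}
\keywords{ample line bundle, perfect derived category, reconstruction, triangulated category}

\begin{document}

\begin{abstract}
Matsui used triangular spectra to prove that two noetherian schemes have isomorphic reductions if an equivalence of their perfect derived categories is compatible, on objects, with twisting by ample or anti-ample line bundles.
We give a short direct proof, based on clearing denominators and on minimal complexes over local rings.
It needs no spectra, no classification of thick subcategories, and no quotient categories.
The argument gives an isomorphism of the schemes themselves, and does not require them to be noetherian.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the question of when a scheme $X$ is determined by its perfect derived category $\dpf(X)$.
Some hypothesis is needed, since dual abelian varieties are derived equivalent \cite{Muk}.
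Bondal--Orlov \cite{BO} and Ballard \cite{Ball} gave a positive answer for smooth and for Gorenstein projective varieties, respectively, whose canonical bundle is ample or anti-ample.
Balmer \cite{Bal05} gave one for all noetherian schemes, provided that the tensor product is remembered.

Matsui \cite[Theorems 1.1 and 3.3]{Mat23} showed that, up to nilpotents, it is enough to remember how one ample or anti-ample line bundle acts on objects.
Our purpose is to give an elementary proof of that theorem, in the following stronger form.

\begin{thm}[Theorem \ref{main}]\label{intro}
Let $X$ and $Y$ be schemes with line bundles $L$ and $M$, respectively, and let $\Phi:\dpf(X)\xrightarrow{\cong}\dpf(Y)$ be a triangle equivalence.
Suppose that
\begin{enumerate}[\rm(i)]
\item
each of $L$ and $M$ is ample or anti-ample, and
\item
$\Phi(F\otimes^{\mathbb L}_{\cO_X}L)\cong\Phi(F)\otimes^{\mathbb L}_{\cO_Y}M$ for every $F\in\dpf(X)$.
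\end{enumerate}
Then $X\cong Y$ as schemes. In particular, $X_{\mathrm{red}}\cong Y_{\mathrm{red}}$.
\end{thm}

\noindent
Matsui's theorem is the last assertion, for noetherian $X$ and $Y$.
As in \cite{Mat23}, there is no base field, and the isomorphisms in (ii) need not be natural in $F$.

The proof in \cite{Mat23} treats the space and the structure sheaf separately.
The space is found inside the triangular spectrum, as in \cite{HO,Mat21}.
This step rests on Neeman's theorem on compact generators \cite{Nee} and on Thomason's classification of thick ideals \cite{Tho}.
The sheaf is then obtained from the Thomason--Trobaugh localization theorem \cite{TT} and from the computation, due to Balmer and Rouquier, of the center of $\dpf(X)$ modulo locally nilpotent elements; see \cite[Corollary 3.2]{Mat23}.
The later treatments by Ito--Matsui \cite{IM} and Ito \cite{Ito} build on the same theory.

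We use none of these results.
Instead, we write down the isomorphism: it sends a quotient $a/s$ of sections of $L^{\otimes d}$ to $\Phi(a)\Phi(s)^{-1}$, where $a$ and $s$ are viewed as morphisms $L^{\otimes -d}\to\cO_X$.
Two observations make this work.
First, the vanishing of a tensor product of two objects is visible in Hom groups, and it follows formally that $\Phi$ preserves the vanishing of tensor products of any length.
This lets us transport open coverings from $X$ to $Y$.
Second, the fractions $\Phi(a)\Phi(s)^{-1}$ multiply by the usual rule, even though (ii) is not natural.
Together these facts force $\Phi(\cO_X)$ to be invertible, so that the fractions are functions on open subsets of $Y$.

The plan of showing that $\Phi(\cO_X)$ is invertible and then comparing sections is that of Bondal--Orlov \cite{BO}, who recognize line bundles by testing against skyscraper sheaves.
Favero \cite{Fav} adapted their method to prove an analog of Theorem \ref{intro} for bounded derived categories of coherent sheaves on divisorial varieties.
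Recent approaches to the Bondal--Orlov theorem by Ito--Olander \cite{IO26} and in \cite[Section 11]{LLL} also begin by identifying objects supported at closed points, on schemes of finite type over a field.
On a general noetherian scheme, skyscraper sheaves need not be perfect and closed points need not be dense.
Our argument involves neither.
On the other hand, several of the works above require positivity on only one of the two schemes, whereas we keep Matsui's assumption on both.

Section 2 fixes notation and proves a standard lemma on clearing denominators.
Section 3 contains the proof of Theorem \ref{intro}, followed by its consequences for quasi-affine schemes and for Gorenstein projective schemes.

\section{Preliminaries}

Here we collect the standard facts that the proof needs.

\begin{conv}
\begin{enumerate}[\rm(1)]
\item
Tensor products are derived, and $E^\vee$ denotes the derived dual of a perfect complex $E$.
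For $E,F\in\dpf(X)$, an open subset $U\subseteq X$, and a point $x\in X$, we have
\begin{align*}
\Hom(E|_U,F|_U[i])&=H^i(U,E^\vee\otimes F),\\
\Hom(E_x,F_x[i])&=H^i((E^\vee\otimes F)_x),
\end{align*}
where morphisms are taken in $\dpf(U)$ and $\dpf(\cO_{X,x})$, respectively.
\item
A perfect complex over a local ring $(R,\fm)$ is represented by a {\it minimal complex}, that is, a bounded complex of finite free modules whose differentials vanish modulo $\fm$.
Hence the closed subset $\Supp F:=\{x\mid F_x\not\cong0\}$ consists of the points $x$ with $F_x\otimes k(x)\not\cong0$, and
\[
\Supp(E\otimes F)=\Supp E\cap\Supp F=\Supp(E^\vee\otimes F).
\]
\item
Given a line bundle $L$ on $X$, we write $L^d:=L^{\otimes d}$ for $d\in\ZZ$.
A {\it section of degree $d$} is an element $s\in\Gamma(X,L^d)$, which we regard as a morphism $s:L^{-d}\to\cO_X$.
Its nonvanishing locus is
\[
X_s=X\setminus\Supp(\cone s).
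\]
If $X_s$ is affine, then so is $X_{st}=X_s\cap X_t$ for every section $t$.
The bundle $L$ is {\it ample} if $X$ is covered by finitely many affine open subsets $X_s$ with $s$ of positive degree, and {\it anti-ample} if $L^{-1}$ is ample.
In either case $X$ is quasi-compact and separated.
\end{enumerate}
\end{conv}

The next lemma is well known; for (1), compare Deligne's formula in \cite[Section 2]{IO25}.

\begin{lem}\label{denom}
Let $L$ be an ample or anti-ample line bundle on $X$, and let $E,F\in\dpf(X)$.
\begin{enumerate}[\rm(1)]
\item
For a section $s$ of degree $d$, the maps $\alpha\mapsto\alpha\circ(E\otimes s^k)^{-1}$ give a bijection
\[
\varinjlim_k\Hom(E\otimes L^{-kd},F)\xrightarrow{\cong}\Hom(E|_{X_s},F|_{X_s}),
\]
where the transition maps are multiplication by $s$.
\item
For $x\in X$, every morphism $E_x\to F_x$ has the form $\alpha_x\circ(E\otimes u)_x^{-1}$, where $u$ is a section of some degree $d$ with $x\in X_u$, and $\alpha:E\otimes L^{-d}\to F$.
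\item
$E\otimes F\cong0$ if and only if $\Hom(E\otimes L^n,F[i])=0$ for all $n,i\in\ZZ$.
\end{enumerate}
\end{lem}

\begin{proof}
Put $C:=E^\vee\otimes F$.

(1) For an open subset $U\subseteq X$, consider the maps
\[
\varinjlim_k H^i(U,C\otimes L^{kd})\to H^i(U\cap X_s,C)\qquad(i\in\ZZ).
\]
If $U$ is affine and $L|_U$ is trivial, both sides are the localization of $H^i(U,C)$ at $s$.
By Mayer--Vietoris and induction, the maps are bijective for any finite union of such open subsets.
Take $U=X$ and $i=0$.

(2) Choose an affine $X_s=\Spec A$ containing $x$, and let $\fp\subseteq A$ correspond to $x$.
An element of $\Hom(E_x,F_x)=H^0(X_s,C)_\fp$ is a fraction $c/h$ with $c\in H^0(X_s,C)$ and $h\in A\setminus\fp$.
By (1), we can write $c=\alpha/s^k$ and $h=u/s^k$ with the same $k$.
Then $x\in X_u$ and $c/h=\alpha/u$.

(3) The groups in question are $H^i(X,C\otimes L^{-n})$, so they vanish if $C\cong0$.
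Conversely, if they vanish, then (2) applied to $F[i]$ gives $H^i(C_x)=0$ for all $x$ and $i$, so $C\cong0$.
Finally, $C$ and $E\otimes F$ have the same support.
\end{proof}

\section{Reconstruction of schemes}

Until the end of the proof of Theorem \ref{main}, let $X$, $Y$, $L$, $M$, and $\Phi$ satisfy the hypotheses of Theorem \ref{intro}, and put $G:=\Phi(\cO_X)$.
Applying (ii) to the twists of $F$ gives
\begin{equation}\label{twist}
\Phi(F\otimes L^n)\cong\Phi(F)\otimes M^n\qquad(F\in\dpf(X),\ n\in\ZZ).
\end{equation}
A quasi-inverse of $\Phi$ satisfies the same hypotheses, with $(X,L)$ and $(Y,M)$ interchanged.

The following lemma takes the place of the classification of thick ideals.

\begin{lem}\label{key}
For $F_1,\dots,F_r\in\dpf(X)$, we have $F_1\otimes\cdots\otimes F_r\cong0$ if and only if $\Phi(F_1)\otimes\cdots\otimes\Phi(F_r)\cong0$.
\end{lem}

\begin{proof}
The case $r=2$ follows from Lemma \ref{denom}(3) and \eqref{twist}.
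In general, it suffices by symmetry to prove the ``only if'' part.
Choose $E$ with $\Phi(E)\cong\Phi(F_1)\otimes\cdots\otimes\Phi(F_r)$.
For any $B\in\dpf(X)$ and any $j$, the case $r=2$ gives
\begin{align*}
B\otimes F_j\cong0&\ \Longrightarrow\ \Phi(B)\otimes\Phi(F_j)\cong0\\
&\ \Longrightarrow\ \Phi(B)\otimes\Phi(E)\cong0\ \Longrightarrow\ B\otimes E\cong0.
\end{align*}
Thus in the relation $F_1\otimes\cdots\otimes F_r\cong0$ we may replace the factors by $E$, one at a time.
We obtain $E^{\otimes r}\cong0$.
Hence $E$ has empty support, and so $\Phi(E)\cong0$.
\end{proof}

We next transport open subsets and fractions from $X$ to $Y$.

\begin{dfn}
Let $a$ and $s$ be sections of the same degree on $X$.
We put
\[
V_s:=Y\setminus\Supp\Phi(\cone s).
\]
This is the largest open subset of $Y$ on which $\Phi(s)$ is an isomorphism, so we can define
\[
[a/s]:=\Phi(a)\circ\Phi(s)^{-1}\in\End(G|_{V_s}).
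\]
The symbol $[a/s]$ is additive in $a$, and $[s/s]=1$.
\end{dfn}

\begin{lem}\label{frac}
Let $a,s$ be sections of degree $d$, and $b,t$ sections of degree $e$, on $X$.
\begin{enumerate}[\rm(1)]
\item
For every $n\in\ZZ$, the morphism $\Phi(L^n\otimes s)$ is an isomorphism on $V_s$.
\item
We have $V_s\cap V_t\subseteq V_{st}$, and $[a/s][b/t]=[ab/st]$ on $V_s\cap V_t$.
In particular, $[a/s]$ and $[b/t]$ commute there.
\item
The subsets $V_u$, where $u$ runs over the sections with $X_u$ affine, cover $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) By \eqref{twist}, the cone of this morphism is isomorphic to $\Phi(\cone s)\otimes M^n$, which vanishes on $V_s$.

(2) Put $b':=L^{-d}\otimes b$ and $s':=L^{-e}\otimes s$.
As morphisms $L^{-d-e}\to\cO_X$, we have
\[
t\circ s'=st,\qquad a\circ b'=ab,\qquad s\circ b'=b\circ s'.
\]
On $V_s\cap V_t$, the morphism $\Phi(st)=\Phi(t)\Phi(s')$ is invertible by (1), and
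\[
\Phi(a)\Phi(s)^{-1}\Phi(b)\Phi(t)^{-1}
=\Phi(a)\Phi(b')\Phi(s')^{-1}\Phi(t)^{-1}
=\Phi(ab)\Phi(st)^{-1}.
\]

(3) Take an affine covering $X=X_{u_1}\cup\cdots\cup X_{u_r}$.
Then $\bigotimes_j\cone u_j\cong0$, so $\bigotimes_j\Phi(\cone u_j)\cong0$ by Lemma \ref{key}.
This says that $Y=V_{u_1}\cup\cdots\cup V_{u_r}$.
\end{proof}

The step with minimal complexes in the next proof is the familiar one for tilting complexes over a local ring; compare \cite{RZ,Yek}.

\begin{prop}\label{inv}
The evaluation $G^\vee\otimes G\to\cO_Y$ is an isomorphism.
\end{prop}

\begin{proof}
Fix $y\in Y$ and a morphism $\gamma:G_y\to G_y[i]$.
By Lemma \ref{denom}(2) for $(Y,M)$, we can write $\gamma=\alpha_y\sigma_y^{-1}$, where $\alpha:G\otimes M^{-d}\to G[i]$ and $\sigma:G\otimes M^{-d}\to G$, and $\sigma_y$ is invertible.
Since $G\otimes M^{-d}\cong\Phi(L^{-d})$ and $\Phi$ is full, it follows that
\[
\gamma=\Phi(a)_y\,\Phi(s)_y^{-1}
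\]
for some $a:L^{-d}\to\cO_X[i]$ and $s:L^{-d}\to\cO_X$ with $y\in V_s$.

For $i=0$, this says that $\gamma=[a/s]_y$.
So the ring $\End(G_y)$ is commutative by Lemma \ref{frac}(2).

For $i>0$, use Lemma \ref{frac}(3) to choose $t$ with $X_t$ affine and $y\in V_t$.
As $H^i(X_t,L^d)=0$, Lemma \ref{denom}(1) gives $a\circ(L^{-d}\otimes t^k)=0$ for some $k\ge1$.
But $\Phi(L^{-d}\otimes t^k)$ is invertible at $y$ by Lemma \ref{frac}(1) and (2), so $\Phi(a)_y=0$.
Hence $\Hom(G_y,G_y[i])=0$ for all $i>0$.

Suppose that $G_y\not\cong0$.
Represent it by a minimal complex $P$, with lowest and highest nonzero terms $P^p$ and $P^q$.
A homomorphism $P^p\to P^q$ that is nonzero modulo $\fm_y$ defines a chain map $P\to P[q-p]$.
This map is not null-homotopic, because null-homotopic maps vanish modulo $\fm_y$.
Therefore $p=q$.
Now $\End(G_y)$ is the matrix ring $\End(P^p)$, and its commutativity forces $P^p$ to have rank one.

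Consequently, the cone $C$ of the evaluation vanishes at every point of $\Supp G$, that is, $G\otimes C\cong0$.
Writing $C\cong\Phi(B)$, we get $B\cong\cO_X\otimes B\cong0$ from Lemma \ref{key}.
Thus $C\cong0$.
\end{proof}

We can now construct the isomorphism.

\begin{thm}\label{main}
Under the hypotheses of Theorem \ref{intro}, there is an isomorphism of schemes $f:Y\to X$.
\end{thm}

\begin{proof}
By Proposition \ref{inv}, the functor $G^\vee\otimes\Phi(-)$ is again a triangle equivalence satisfying (ii).
So we may assume that $G\cong\cO_Y$.
Using \eqref{twist}, fix an arbitrary isomorphism $\Phi(L^n)\cong M^n$ for each $n\in\ZZ$.
Then $\Phi$ induces bijections
\[
\Hom(L^{-d},\cO_X)\xrightarrow{\cong}\Hom(M^{-d},\cO_Y),\qquad a\mapsto\bar a,
\]
and we have $V_s=Y_{\bar s}$ and $[a/s]=\bar a/\bar s\in\Gamma(V_s,\cO_Y)$.
We shall construct a morphism $f:Y\to X$ such that
\begin{equation}\label{formula}
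f(Y_{\bar t})\subseteq X_t\qquad\text{and}\qquad f^*(b/t)=\bar b/\bar t\ \text{ on }Y_{\bar t}
\end{equation}
for all sections $b,t$ of the same degree.

Let $s$ be a section with $X_s$ affine.
By Lemma \ref{denom}(1), the ring $\Gamma(X_s,\cO_X)$ consists of the fractions $a/s^k$, subject to the identifications $a/s^k=as/s^{k+1}$.
By Lemma \ref{frac}(2), the rule $a/s^k\mapsto[a/s^k]$ is therefore a well-defined ring homomorphism $\Gamma(X_s,\cO_X)\to\Gamma(V_s,\cO_Y)$.
It corresponds to a morphism
\[
f_s:V_s\to X_s\subseteq X.
\]
For any section $t$, the morphisms $f_s$ and $f_{st}$ agree on $V_s\cap V_t$.
Indeed, both map this open subset into the affine scheme $X_s$, and both pull back $a/s^k=at^k/(st)^k$ to $[a/s^k]=[at^k/(st)^k]$.
If $X_t$ is also affine, it follows that $f_s=f_{st}=f_t$ on $V_s\cap V_t$.
By Lemma \ref{frac}(3), the $f_s$ glue to a morphism $f:Y\to X$.

For arbitrary $t$, the subsets $V_s\cap V_t$ with $X_s$ affine cover $V_t=Y_{\bar t}$.
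On each of them, $f=f_{st}$ takes values in $X_{st}\subseteq X_t$ and pulls back $b/t=sb/st$ to $[sb/st]=[b/t]$.
This proves \eqref{formula}.

Apply the same construction to a quasi-inverse $\Psi$ of $\Phi$, with the induced isomorphisms $\Psi(M^n)\cong\Psi\Phi(L^n)\cong L^n$.
The resulting bijections on sections are $\bar a\mapsto a$.
We thus get a morphism $g:X\to Y$ with $g(X_t)\subseteq Y_{\bar t}$ and $g^*(\bar b/\bar t)=b/t$ on $X_t$.
The composite $f\circ g$ maps each affine $X_s$ into itself and fixes every function $a/s^k$ on it, so $f\circ g=\mathrm{id}_X$.
By symmetry, $g\circ f=\mathrm{id}_Y$.
\end{proof}

\begin{rem}\label{extra}
\begin{enumerate}[\rm(1)]
\item
If $X$ and $Y$ are schemes over a commutative ring $R$ and $\Phi$ is $R$-linear, then $f$ is an $R$-morphism.
This is \eqref{formula} in degree zero, with $t=1$ and $b\in R$.
\item
The polarization is recovered too: $f^*L\cong M$.
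Indeed, $f^{-1}(X_t)=Y_{\bar t}$ for every $t$.
If $L^d$ is globally generated, then by \eqref{formula} the local isomorphisms $f^*t\mapsto\bar t$, for $t$ of degree $d$, glue to an isomorphism $f^*L^d\cong M^d$.
All sufficiently high powers of an ample line bundle are globally generated \cite[4.5.5]{EGA}, so this applies to two consecutive values of $d$.
\end{enumerate}
\end{rem}

The two applications in \cite[Corollaries 3.4 and 3.5]{Mat23} now hold without passing to reduced schemes.

\begin{cor}
Quasi-affine schemes with triangle equivalent perfect derived categories are isomorphic.
\end{cor}

\begin{proof}
The structure sheaf of a quasi-affine scheme is ample, so Theorem \ref{main} applies with $L=\cO_X$ and $M=\cO_Y$.
\end{proof}

\begin{cor}[{cf.\ \cite{Ball,BO}}]
Let $X$ and $Y$ be nonempty equidimensional Gorenstein projective schemes over a field $k$, and suppose that each of $\omega_X$ and $\omega_Y$ is ample or anti-ample.
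If there is a $k$-linear triangle equivalence $\Phi:\dpf(X)\xrightarrow{\cong}\dpf(Y)$, then $X\cong Y$ over $k$.
\end{cor}

\begin{proof}
By Serre duality, $-\otimes\omega_X[\dim X]$ is a Serre functor of $\dpf(X)$, and likewise for $Y$; see \cite{Ball}.
A $k$-linear equivalence commutes with Serre functors \cite[Lemma 1.30]{Huy}.
Hence $\Phi(F\otimes\omega_X)\cong\Phi(F)\otimes\omega_Y[\delta]$ for all $F$, where $\delta:=\dim Y-\dim X$.
With $G=\Phi(\cO_X)$, this gives
\[
H^0(X,\omega_X^n)\cong H^{n\delta}(Y,G^\vee\otimes G\otimes\omega_Y^n)\qquad(n\in\ZZ).
\]
The left side is nonzero for infinitely many $n$.
The right side vanishes once $|n\delta|$ exceeds a bound depending only on $G$ and $\dim Y$.
So $\delta=0$, and we conclude by Theorem \ref{main} and Remark \ref{extra}(1).
\end{proof}

\end{document}
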